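\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Blackwell Monotonicity and Bayes' Law:\\ Five Beliefs and One Bet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose an agent acts on a fixed distortion of her Bayesian posterior. Whitmeyer proved that if extra information never hurts her, and every strict increase in information helps her in some decision problem, then she does not distort at all. I give a short proof of this theorem that examines five beliefs on a line and offers the agent one bet. It uses no limits or topology, and it is the same for every number of states and for interior and boundary beliefs.
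\end{abstract}

\section{Introduction}

A Bayesian never loses by moving up the Blackwell order over experiments \citep{blackwell1951,blackwell1953}, and each strict move up benefits her in some decision problem. An updating rule with the first property is \textit{Blackwell monotone}, and one with both is \textit{strictly Blackwell monotone}. The main theorem of \citet[Theorem 3.1]{whitmeyer} is a converse. Among the rules that apply a fixed distortion to the Bayesian posterior, only Bayes' law is strictly Blackwell monotone. The theorem assumes no regularity of the distortion, and it does not require that the prior be left undistorted.

How much work does this converse take? The simplest proof I know of is the one in the current version of Whitmeyer's paper. It first shows that the distortion is continuous on the interior of the simplex. A sequence argument, with suitably chosen tie-breaking, then shows that the distortion is locally constant near any interior error. Next, connectedness turns this into a global description, which differs between two states and more than two. A separate lemma handles the boundary. Finally, local constancy is shown to conflict with strictness.

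This paper keeps the final step and replaces the other four with one finite argument. Start from any belief that the agent gets wrong, and mark five equally spaced beliefs leading from it toward its distorted value. There is a bet that is unfavorable at all five, but that she takes at one or more of them. If information cannot hurt her, this mistake must spread from neighbor to neighbor until it covers the middle three. The bet is priced so that only one of her five distorted beliefs can justify it. She therefore holds the same belief at the middle three points, and learning which of them is the true posterior is useless to her in every decision problem.

The complete proof is in Appendix \ref{mainproof}. The longer route does have a by-product, a description of the rules that are monotone but not strictly so. Section \ref{beyond}, on which the main proof does not depend, recovers that description with a similar bet.

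\subsection{Related Work}

The theorem and the framework are due to \citet{whitmeyer}, and the class of distortions to \citet{declippel}. From Whitmeyer I also take the plan of showing that an error forces the distortion to be constant somewhere, the use of two-action problems, and the observation that constancy is incompatible with strictness (his Lemma 3.7). His results on rules that treat the uninformative experiment correctly (his \S 3.1 and \S 4) already compare finitely many collinear posteriors. There, the added hypothesis is used to show that errors are underreactions, which reduces the problem to two states. The new step here is to aim the bet at the \textit{farthest} distorted belief. This works wherever the distorted beliefs lie, so neither the hypothesis nor the reduction is needed.

The bet has a close antecedent in \citet{vonberinge}. They exploit an agent whose belief falls outside the convex hull of her Bayesian posteriors by offering an action that is attractive at that belief and bad throughout the hull.

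Lemma \ref{split}, which passes from experiments to convexity, is not new. Whitmeyer uses it, \citet[Proposition 2]{iqbal} give a version for general decision rules, and the construction behind it is the splitting familiar from \citet{kg}. I include its proof. Further afield, \citet{jakobsen} studies the value of information for coarse Bayesians, and \citet{yang} characterize the updating rules that admit an analog of Blackwell's theorem.

\subsection{Why Five Beliefs?}

Let there be two states, \(0\) and \(1\), and identify a belief with the probability of state \(1\). Suppose that the agent believes \(0.5\) when the Bayesian posterior is \(0\). Consider the Bayesian posteriors \(0\), \(0.1\), \(0.2\), \(0.3\), and \(0.4\), and let \(y \geq 0.5\) be the highest belief that she holds at any of them. Offer her a ticket that pays \(1\) in state \(1\), at a price just below \(y\). At all five posteriors the ticket is overpriced, and she buys it at exactly those where she believes \(y\).

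Say that she buys at \(0.4\). If she passed at \(0.3\), then a signal that splits \(0.3\) into \(0.2\) and \(0.4\) would only expose her to a bad purchase. So if information never hurts her, she buys at \(0.3\) too. For the same reason she buys at \(0.2\), and then at \(0.1\). But now she believes \(y\) at each of \(0.1\), \(0.2\), and \(0.3\), and a signal that splits \(0.2\) into \(0.1\) and \(0.3\) can never change her behavior.

Three beliefs are needed to describe this useless signal. The other two give each of the three a neighbor on both sides.

\section{Setup}

Let \(\Theta\) be a finite set of \(n \geq 2\) states. We regard the set of beliefs \(\Delta\) as a subset of \(\mathbb{R}^{\Theta}\), with the Euclidean inner product and norm, and write \(\Delta^{\circ}\) for the beliefs with full support. The decision-maker (DM) has a fixed prior \(\mu_0 \in \Delta^{\circ}\).

An \textbf{experiment} \(\pi\) assigns to each state a distribution over a finite set of realizations. It induces a distribution \(\rho\) over Bayesian posteriors; likewise, \(\pi'\) induces \(\rho'\). We write \(\pi \succeq \pi'\) if \(\pi'\) is a garbling of \(\pi\), and \(\pi \succ \pi'\) if, in addition, \(\pi\) is not a garbling of \(\pi'\).\footnote{Whitmeyer requires realizations to have positive probability and distinct posteriors. Deleting null realizations and merging those with a common posterior changes neither \(\rho\) nor an experiment's place in the order, so the two conventions give the same theorem.} We need only one standard property of this order \citep{blackwell1953}.

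\begin{fact}\label{jensen}
If \(\pi \succeq \pi'\) and \(F \colon \Delta \to \mathbb{R}\) is convex, then \(\mathbb{E}_{\rho} F \geq \mathbb{E}_{\rho'} F\). The inequality is strict if \(\pi \succ \pi'\) and \(F\) is strictly convex.\footnote{This is Jensen's inequality: the garbling couples the two posteriors so that \(\mathbb{E}[\mu \mid \mu'] = \mu'\). For strictly convex \(F\), equality forces \(\mu = \mu'\) almost surely. Then \(\rho = \rho'\), and both experiments are equivalent to the one that announces the posterior.}
\end{fact}

An updating rule \textbf{systematically distorts beliefs} if there is a map \(\varphi \colon \Delta \to \Delta\) such that the DM believes \(\varphi(\mu)\) whenever the Bayesian posterior is \(\mu\). We identify the rule with \(\varphi\), which is an arbitrary function. Bayes' law is the identity map.

A \textbf{decision problem} has a compact action set \(A\) and a continuous utility \(u \colon A \times \Theta \to \mathbb{R}\). Its value function is \(V(\mu) \coloneqq \max_{a \in A} \mathbb{E}_{\mu} u(a,\theta)\). A \textbf{consistent choice} is a map \(a^* \colon \Delta \to A\) with \(a^*(\mu) \in \argmax_{a \in A} \mathbb{E}_{\mu} u(a,\theta)\) for every \(\mu\). The DM acts on her distorted belief, but we evaluate her action at the Bayesian one. Her payoff at Bayesian posterior \(\mu\) is thus
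\[W(\mu) \coloneqq \mathbb{E}_{\mu} u\bigl(a^*(\varphi(\mu)),\theta\bigr).\]

\begin{definition}\label{bm}
The rule \(\varphi\) is \textbf{Blackwell monotone} if \(\pi \succeq \pi'\) implies \(\mathbb{E}_{\rho} W \geq \mathbb{E}_{\rho'} W\) for every decision problem and consistent choice. It is \textbf{strictly Blackwell monotone} if, in addition, whenever \(\pi \succ \pi'\) the inequality is strict for some decision problem and consistent choice.
\end{definition}

\section{Strictly Blackwell-Monotone Updating Rules}

\begin{restatable}[Whitmeyer]{theorem}{maintheorem}\label{main}
Among the updating rules that systematically distort beliefs, Bayes' law is strictly Blackwell monotone and no other rule is.
\end{restatable}

We obtain the theorem from two lemmas, proved in Appendix \ref{mainproof}. The first applies Definition \ref{bm} to the simplest increase in information, the splitting of one posterior into two.

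\begin{restatable}{lemma}{splitlemma}\label{split}
Let \(m = \lambda p + (1-\lambda) q\), where \(p, q \in \Delta\) are distinct and \(\lambda \in (0,1)\).
\begin{enumerate}[label={(\roman*)},noitemsep,topsep=0pt]
\item If \(\varphi\) is Blackwell monotone, then \(W(m) \leq \lambda W(p) + (1-\lambda) W(q)\) for every decision problem and consistent choice.
\item If \(\varphi\) is strictly Blackwell monotone, then \(\varphi(p)\), \(\varphi(m)\), and \(\varphi(q)\) are not all equal.
\end{enumerate}
\end{restatable}

The second lemma shows that any error by a monotone rule produces a triple of the kind that part (ii) forbids.

\begin{restatable}{lemma}{fivelemma}\label{five}
Let \(\varphi\) be Blackwell monotone, and let \(x \in \Delta\) satisfy \(\varphi(x) \neq x\). Define
\[x_k \coloneqq x + \tfrac{k}{5}\bigl(\varphi(x) - x\bigr), \qquad k = 0,1,2,3,4.\]
Then \(\varphi(x_1) = \varphi(x_2) = \varphi(x_3)\).
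\end{restatable}

The reasoning is that of the two-state example. With more states the five distorted beliefs need not be collinear, and the one farthest from \(x\) plays the role of the highest.

\begin{remark}
The proof of necessity uses less than the full hypothesis. It invokes monotonicity only for one two-action problem and three pairs of experiments, each experiment having at most three realizations. Moreover, the DM is never indifferent at the five beliefs, so monotonicity under any one way of breaking ties is enough.
\end{remark}

\section{Other Notions of Monotonicity}\label{beyond}

\subsection{Dropping Strictness}

Bets also identify the rules that are merely Blackwell monotone. An early version of \citet{whitmeyer} already classifies these rules; what we add is a single condition with a short proof. Write \([p,q]\) for the closed segment between \(p\) and \(q\).

\begin{restatable}{proposition}{weakprop}\label{weak}
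The rule \(\varphi\) is Blackwell monotone if and only if
\[\varphi(p) \in [p, \varphi(m)] \quad \text{for all } p, m \in \Delta \text{ with } \supp p \subseteq \supp m.\]
\end{restatable}

That is, the DM's belief at \(p\) must lie between the truth and the belief that she would hold at \(m\). Whitmeyer's Proposition 3.4, Corollary 3.5, and Lemma 3.6 follow. The last of these is immediate: if \(\varphi\) fixes every \(m \in \Delta^{\circ}\), take \(m\) arbitrarily close to \(p\). The other two come from the next statement.

\begin{restatable}{corollary}{weakcor}\label{shape}
Let \(\varphi\) be Blackwell monotone.
\begin{enumerate}[label={(\roman*)},noitemsep,topsep=0pt]
\item If \(n = 2\), identify \(\Delta\) with \([0,1]\). There is an interval \([\alpha,\beta]\) such that \(\varphi\) sends each \(p \in (0,1)\) to the nearest point of \([\alpha,\beta]\).
\item If \(n \geq 3\), then \(\varphi\) is the identity on \(\Delta\) or is constant on \(\Delta^{\circ}\).
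\end{enumerate}
\end{restatable}

Appendix \ref{weakproof} contains both proofs.

\subsection{Non-Paternalistic Evaluation}

Replacing \(W\) with \(V \circ \varphi\) in Definition \ref{bm} evaluates the DM's actions by her own beliefs, and gives the \textbf{non-paternalistic} versions of the two properties. Whitmeyer's companion result (his Theorem 3.8) concerns these. Its proof was already elementary, and Appendix \ref{nonpatproof} only condenses his argument, for completeness.

\begin{restatable}[Whitmeyer]{theorem}{nonpattheorem}\label{nonpat}
The strictly non-paternalistically Blackwell-monotone rules are exactly the injective affine maps \(\varphi \colon \Delta \to \Delta\).
\end{restatable}

\appendix

\section{Omitted Proofs}

\subsection{Theorem \ref{main} Proof}\label{mainproof}

\splitlemma*

\begin{proof}[Proof of Lemma \ref{split}]
Choose \(\varepsilon > 0\) with \(\varepsilon m(\theta) < \mu_0(\theta)\) for all \(\theta\). Let \(\pi\) have three realizations, whose probabilities in state \(\theta\) are
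\[\frac{\varepsilon \lambda p(\theta)}{\mu_0(\theta)}, \qquad \frac{\varepsilon (1-\lambda) q(\theta)}{\mu_0(\theta)}, \qquad 1 - \frac{\varepsilon m(\theta)}{\mu_0(\theta)}.\]
The first two occur with probabilities \(\varepsilon\lambda\) and \(\varepsilon(1-\lambda)\) and have posteriors \(p\) and \(q\). Let \(\pi'\) pool them into one realization, which has probability \(\varepsilon\) and posterior \(m\). For every \(F \colon \Delta \to \mathbb{R}\),
\[\mathbb{E}_{\rho} F - \mathbb{E}_{\rho'} F = \varepsilon \bigl[\lambda F(p) + (1-\lambda) F(q) - F(m)\bigr]. \tag{A.1}\label{gain}\]
By construction \(\pi \succeq \pi'\), so taking \(F = W\) gives (i).

The difference \eqref{gain} is positive for \(F = \|\cdot\|^2\), so Fact \ref{jensen} rules out \(\pi' \succeq \pi\). Hence \(\pi \succ \pi'\). If \(\varphi(p) = \varphi(m) = \varphi(q)\), the DM takes the same action at all three posteriors. That action's expected payoff is linear in the belief, so \eqref{gain} vanishes for \(F = W\), whatever the decision problem and consistent choice. This gives (ii).
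\end{proof}

\fivelemma*

\begin{proof}[Proof of Lemma \ref{five}]
Let \(y\) be a point farthest from \(x\) in the finite set
\[Z \coloneqq \{x_0, \dots, x_4, \varphi(x_0), \dots, \varphi(x_4)\}.\]
Every \(x_k\) is strictly closer to \(x\) than \(\varphi(x_0)\) is. So \(y\) is one of the \(\varphi(x_k)\) and none of the \(x_k\). Put \(v \coloneqq y - x\). For each \(z \in Z \setminus \{y\}\),
\[2\, v \cdot (y - z) = \bigl(\|y-x\|^2 - \|z-x\|^2\bigr) + \|y-z\|^2 > 0.\]
We can therefore choose a price \(c\) with \(v \cdot z < c < v \cdot y\) for all \(z \in Z \setminus \{y\}\).

Let the DM choose between a bet that pays \(v(\theta) - c\) in state \(\theta\) and a sure payoff of \(0\). At Bayesian posterior \(x_k\) she takes the bet exactly when \(\varphi(x_k) = y\). Thus
\[W(x_k) = \begin{cases} v \cdot x_k - c < 0 & \text{if } \varphi(x_k) = y,\\ 0 & \text{otherwise.}\end{cases}\]
None of these five numbers is positive, and at least one is negative. By Lemma \ref{split}(i),
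\[2 W(x_k) \leq W(x_{k-1}) + W(x_{k+1}), \qquad k = 1,2,3,\]
so each of the middle three is negative as soon as one of its neighbors is. Hence all three are negative, which means that \(\varphi(x_1) = \varphi(x_2) = \varphi(x_3) = y\).
\end{proof}

\maintheorem*

\begin{proof}[Proof of Theorem \ref{main}]
Let \(\varphi\) be strictly Blackwell monotone. If \(\varphi(x) \neq x\) for some \(x\), then by Lemma \ref{five}, \(\varphi\) takes a single value at the distinct beliefs \(x_1\), \(x_3\) and their midpoint \(x_2\). This contradicts Lemma \ref{split}(ii), so \(\varphi\) is Bayes' law.

Conversely, under Bayes' law \(W = V\), which is convex as a maximum of linear functions. The problem with \(A = \Delta\) and \(u(a,\theta) = 2a(\theta) - \|a\|^2\) has the strictly convex value function \(V(\mu) = \|\mu\|^2\). By Fact \ref{jensen}, Bayes' law is strictly Blackwell monotone.
\end{proof}

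\subsection{Proposition \ref{weak} and Corollary \ref{shape} Proofs}\label{weakproof}

\weakprop*

\begin{proof}[Proof of Proposition \ref{weak}]
By Lemma \ref{split}(i) and Fact \ref{jensen}, \(\varphi\) is Blackwell monotone exactly when every \(W\) is convex.

\medskip

\noindent \((\Rightarrow)\) Suppose that \(\supp p \subseteq \supp m\) and \(\varphi(p) \notin [p,\varphi(m)]\); in particular, \(p \neq m\). Separating the point from the segment gives a function \(\ell(\mu) = v \cdot \mu - c\) that is positive at \(\varphi(p)\) and negative at \(p\) and \(\varphi(m)\). After perturbing \(c\), we may assume \(\ell(m) \neq 0\). Offer the bet \(v(\theta) - c\) against a sure \(0\). Then \(W(p) < 0 = W(m)\), and \(W(\mu) \in \{0, \ell(\mu)\}\) for all \(\mu\).

If \(\ell(m) > 0\), then \(\ell(z) = 0\) for some \(z\) strictly between \(p\) and \(m\). So \(W(z) = 0\), whereas convexity requires \(W(z) < 0\).

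If \(\ell(m) < 0\), let \(q \coloneqq m + t(m-p)\) with \(t > 0\) small. Then \(q \in \Delta\) by the condition on supports, and \(\ell(q) < 0\), so \(W(q) \leq 0\). As \(m\) lies strictly between \(p\) and \(q\), convexity requires \(W(m) < 0\), again a contradiction.

\medskip

\noindent \((\Leftarrow)\) Fix a decision problem and consistent choice, and let \(f_p(\mu) \coloneqq \mathbb{E}_{\mu} u(a^*(\varphi(p)),\theta)\). This function is linear in \(\mu\), and \(W(p) = f_p(p)\). We claim that \(W(p) \geq f_m(p)\) whenever \(\supp p \subseteq \supp m\). Write \(\varphi(p) = tp + (1-t)\varphi(m)\) with \(t \in [0,1]\), and put \(g \coloneqq f_p - f_m\). If \(t = 0\), the two actions coincide and \(g = 0\). Otherwise, optimality gives \(g(\varphi(p)) \geq 0 \geq g(\varphi(m))\), so
\[t\, g(p) = g(\varphi(p)) - (1-t)\, g(\varphi(m)) \geq 0.\]
This proves the claim. If \(m = \lambda p + (1-\lambda) q\) with \(\lambda \in (0,1)\), the claim applies to both \(p\) and \(q\), and
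\[\lambda W(p) + (1-\lambda) W(q) \geq \lambda f_m(p) + (1-\lambda) f_m(q) = f_m(m) = W(m). \qedhere\]
\end{proof}

\weakcor*

\begin{proof}[Proof of Corollary \ref{shape}]
(i) Let \(\alpha\) and \(\beta\) be the infimum and supremum of \(\varphi\) on \((0,1)\), and take \(p \in (0,1)\). If \(\varphi(p) > p\), Proposition \ref{weak} gives \(\varphi(p) \leq \varphi(m)\) for all \(m \in (0,1)\), so \(\varphi(p) = \alpha > p\). Symmetrically, if \(\varphi(p) < p\), then \(\varphi(p) = \beta < p\). In the remaining case, \(\varphi(p) = p \in [\alpha,\beta]\).

(ii) Suppose that \(\varphi(x) \neq x\) for some \(x \in \Delta\), and let \(L\) be the line through \(x\) and \(\varphi(x)\). For every \(m \in \Delta^{\circ}\) we have \(\varphi(x) \in [x,\varphi(m)]\), and so \(\varphi(m) \in L\). Since \(n \geq 3\), there is some \(p \in \Delta^{\circ} \setminus L\). Then, for every \(m \in \Delta^{\circ}\),
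\[\varphi(p) \in L \cap [p,\varphi(m)] = \{\varphi(m)\}. \qedhere\]
\end{proof}

\subsection{Theorem \ref{nonpat} Proof}\label{nonpatproof}

\nonpattheorem*

\begin{proof}[Proof of Theorem \ref{nonpat}]
Let \(\varphi\) be strictly non-paternalistically Blackwell monotone, and take \(p\), \(q\), \(m\) as in Lemma \ref{split}. A problem whose only action has payoff vector \(v\) has \(V \circ \varphi = v \cdot \varphi\). Applying \eqref{gain} to \(v\) and \(-v\), for every \(v\), yields \(\varphi(m) = \lambda \varphi(p) + (1-\lambda)\varphi(q)\). So \(\varphi\) is affine. If \(\varphi(p) = \varphi(q)\), then \(\varphi(m)\) has the same value and \eqref{gain} vanishes for every \(F = V \circ \varphi\), contrary to strictness. So \(\varphi\) is injective.

Conversely, if \(\varphi\) is affine and injective, then \(V \circ \varphi\) is always convex, and it is strictly convex when \(V = \|\cdot\|^2\). Fact \ref{jensen} finishes the proof.
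\end{proof}

\end{document}
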